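\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title[Fractal Classes of Matroids]{Fractal Classes of Matroids:
  Well-Quasi-Ordered Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A minor-closed class of matroids is strongly fractal if the ratio of
  the number of its $n$-element excluded minors to the number of its
  $n$-element members tends to infinity.  We construct strongly
  fractal classes that contain no infinite antichain, which disproves
  a conjecture of Mayhew, Newman, and Whittle.  We also disprove their
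  conjecture that a class that is fractal along some sequence of sizes
  is fractal along an arithmetic progression.
\end{abstract}

\maketitle

\section{Introduction}

A minor-closed class of matroids can have far more excluded minors
than members.  D.~Mayhew, M.~Newman, and G.~Whittle~\cite{fractal}
call such a class strongly fractal if the ratio of the number of
$n$-element excluded minors to the number of $n$-element members tends
to infinity, and weakly fractal if it does so along a subsequence.
They conjectured that every weakly fractal class contains an infinite
antichain.  We show that this fails even for strongly fractal classes:
there is a class of sparse paving matroids with no infinite antichain
that, for all large $n$, has at most $c^n$ members and at least
$n^{n/6}$ excluded minors on $n$ elements.  Moreover, every
minor-closed class that has no infinite antichain and has at most
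$2^{2^{o(n)}}$ members on $n$ elements lies in a strongly fractal
class with no infinite antichain.  A much shorter argument disproves a
second conjecture from~\cite{fractal}, on the sets of sizes along
which a class can be fractal.  Section~\ref{sec:background} has the
tools we need, and Section~\ref{sec:main} has the statements and
proofs.

Fractal classes arose from work on representability over infinite
fields.  Mayhew, Newman, and Whittle~\cite{real} showed that each
real-representable matroid is a minor of an excluded minor for real
representability, and Mayhew~\cite{gam} proved the counterpart for
gammoids.  In~\cite{fractal} both of these classes are conjectured to
be strongly fractal; we do not address those two conjectures.  The
examples established in~\cite{fractal} are the sparse paving matroids
with at most $k$ circuit-hyperplanes (strongly fractal for $k\geq 3$)
and the minors of spikes with at most $k$ circuit-hyperplanes (weakly
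but not strongly fractal for $k\geq 5$).  All of these contain
infinite antichains.  It was already known that a class with no
infinite antichain can have infinitely many excluded minors.
J.~Bonin and A.~de Mier~\cite[Theorem~5.4]{cyc} showed that nested
matroids are well-quasi-ordered, while J.~Oxley, K.~Prendergast, and
D.~Row~\cite{opr} showed that this class has one excluded minor of
each even size from four on.  Those excluded minors are, however, far
outnumbered by the nested matroids themselves.

Our proofs draw on three earlier ideas.  Each excluded minor
in~\cite{opr} has two complementary circuit-hyperplanes, so removing
any element destroys one of them; we use complementary sets in the
same way.  As in~\cite{fractal}, we get many excluded minors by
arranging that each deletion and each contraction discards a good
share of a freely chosen family of sets.  Lastly, our proof of
well-quasi-ordering follows a plan used by V.~Lozin, I.~Razgon, and
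V.~Zamaraev~\cite{lrz} for induced subgraphs: either a sequence has a
term with a large piece that contains all small members of the class,
or all pieces are bounded and Higman's lemma applies.

\section{Background}\label{sec:background}

Our matroid notation is that of~\cite{ox}.  All classes are closed
under isomorphism, and their members are counted up to isomorphism.
Logarithms have base two.

\subsection{Fractal classes}
For an infinite minor-closed class $\cM$, let $m_n(\cM)$ be the number
of its $n$-element members, let $x_n(\cM)$ be the number of its
$n$-element excluded minors, and set
$$\Gamma_{\cM}(n)=\frac{x_n(\cM)}{m_n(\cM)+x_n(\cM)}.$$
The class is \emph{strongly fractal} if $\Gamma_{\cM}(n)$ tends to
$1$, and \emph{weakly fractal} if some subsequence tends to $1$.  The
statements we disprove are Conjectures~1.7 and~1.6 of~\cite{fractal},
respectively.

\begin{conj}\label{conj:anti}
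  Every weakly fractal class contains an infinite antichain.
\end{conj}

\begin{conj}\label{conj:ap}
  If $\cM$ is weakly fractal, then there are integers $a$ and $b$ for
  which $\Gamma_{\cM}(ai+b)$ tends to $1$ as $i$ tends to infinity.
\end{conj}

The sum $m_n(\cM)+x_n(\cM)$ counts the $n$-element matroids whose
single-element deletions and contractions all lie in $\cM$.  In
particular, it does not decrease when $\cM$ is enlarged.  It also has
a simple upper bound.

\begin{lemma}\label{lem:upper}
  For $n\geq 1$, we have
  $m_n(\cM)+x_n(\cM)\leq 2\,(n-1)!\,m_{n-1}(\cM)^2$.
\end{lemma}

\begin{proof}
  A matroid $M$ with an element $e$ is determined by $M\del e$, by
  $M/e$, and by whether $e$ is a loop.  Up to relabeling, there are
  $m_{n-1}(\cM)$ choices for $M\del e$, and then at most
  $(n-1)!\,m_{n-1}(\cM)$ choices for $M/e$.
\end{proof}

\subsection{Well-quasi-orders}
A quasi-order is a \emph{well-quasi-order} if each infinite sequence
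$q_1,q_2,\ldots$ has terms with $i<j$ and $q_i\leq q_j$.  In that
case, each infinite sequence has an infinite ascending subsequence.  A
class of matroids is well-quasi-ordered by minors if and only if it
contains no infinite antichain, and a finite union of such classes is
well-quasi-ordered.  We use the following results~\cite{higman}; the
second is Higman's lemma.

\begin{prop}\label{prop:higman}
  \emph{(i)} For each $d$, the $d$-tuples of nonnegative integers are
  well-quasi-ordered by coordinatewise comparison.

  \emph{(ii)} The finite sequences over a well-quasi-order are
  well-quasi-ordered, where $(q_1,\ldots,q_h)\leq(q'_1,\ldots,q'_l)$
  if there are indices $j_1<\cdots<j_h$ with $q_i\leq q'_{j_i}$ for
  all $i$.
\end{prop}

\subsection{Colored codes}
We will build sparse paving matroids from the following objects.

\begin{dfn}
  A \emph{colored code} $P$ consists of a finite set $E(P)$, a
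  nonempty collection of subsets of $E(P)$, called \emph{words}, and a
  map $\phi_P$ that gives each word a \emph{color} in
  $\mathbb{Z}/2\mathbb{Z}$.  All words must have the same size, and no
  two words may have a symmetric difference of size two.
\end{dfn}

To \emph{toggle} a word is to change its color.  The \emph{product}
$P\times P'$ is defined on the disjoint union of $E(P)$ and $E(P')$.
Its words are the sets $W\cup W'$, where $W$ and $W'$ are words of $P$
and $P'$, and this word has color $\phi_P(W)+\phi_{P'}(W')$.

Let $C$ and $D$ be disjoint subsets of $E(P)$.  A word
\emph{survives} $(C,D)$ if it contains $C$ and is disjoint from $D$.
If some word survives, then the \emph{minor} $P/C\del D$ is the
colored code on $E(P)-(C\cup D)$ that has a word $W-C$, of color
$\phi_P(W)$, for each surviving word $W$.  Two colored codes are
\emph{equivalent} if they are isomorphic, possibly after toggling all
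words of one of them.  We write $P\preceq P'$ if $P$ is equivalent to
a minor of $P'$.  This is a quasi-order.  Note that
$P\preceq P\times P'$, and that $P_1\times P_2\preceq P'_1\times P'_2$
whenever $P_1\preceq P'_1$ and $P_2\preceq P'_2$.

Let the words of $P$ have size $r$, and consider the $r$-subsets of
$E(P)$ that are not words of color $1$.  If there are any, then they
are the bases of a sparse paving matroid, which we denote by $M(P)$.
This is the standard correspondence between sparse paving matroids and
stable sets in Johnson graphs (see~\cite{bpv}).

\begin{lemma}\label{lem:transfer}
  Let $\cP$ be a class of colored codes that is closed downward under
  $\preceq$.  Let $\cM$ consist of the uniform matroids, the matroids
  $M(P)$ with $P\in\cP$, and their duals.
  \begin{itemize}
  \item[(i)] The class $\cM$ is a minor-closed, dual-closed class of
    sparse paving matroids.
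  \item[(ii)] If the $n$-element members of $\cP$ form $p_n$
    equivalence classes, then $m_n(\cM)\leq n+1+4p_n$.
  \item[(iii)] If $\cP$ is well-quasi-ordered by $\preceq$, then $\cM$
    has no infinite antichain.
  \item[(iv)] If $M(X)$ is defined and all single-element deletions
    and contractions of $X$ are in $\cP$, then those of $M(X)$ are in
    $\cM$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Each minor of $M(P)$ can be written as $M(P)/C\del D$ where some
  basis contains $C$ and avoids $D$.  Its bases are the sets $B-C$ for
  all such bases $B$.  This minor is uniform if no word of $P$
  survives $(C,D)$, and otherwise it is $M(P/C\del D)$.  Parts (i) and
  (iv) follow.  Part (ii) is immediate.

  The same description shows that if $P'$ is a minor of $P$ and
  $M(P')$ is defined, then $M(P')$ is a minor of $M(P)$.  Uniform
  matroids are well-quasi-ordered, so, by duality, for part (iii) it
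  suffices to treat a sequence $M(P_1),M(P_2),\ldots$ with each $P_i$
  in $\cP$.  There are $h<i<j$ with $P_h\preceq P_i\preceq P_j$.  If
  both relations require toggling all words, then their composition
  does not.  Thus, one of these three colored codes is isomorphic to a
  minor of a later one, and so the same holds for their matroids.
\end{proof}

\subsection{Binomial tails}
We use Chernoff's bounds in the form given
in~\cite[Theorem~2.1]{jlr}.

\begin{prop}\label{prop:chernoff}
  If $\xi$ is a binomial random variable with mean $\mu>0$, then, for
  $\lambda\geq 0$,
  $$\Pr(\xi\geq\mu+\lambda)\leq
  \exp\Bigl(-\frac{\lambda^2}{2(\mu+\lambda/3)}\Bigr)
  \quad\text{and}\quad
  \Pr(\xi\leq\mu-\lambda)\leq\exp\Bigl(-\frac{\lambda^2}{2\mu}\Bigr).$$
\end{prop}

\section{Fractal Classes with No Infinite Antichain}\label{sec:main}

Each of the first two theorems disproves Conjecture~\ref{conj:anti}.

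\begin{thm}\label{thm:small}
  There is a minor-closed, dual-closed class $\cM$ of sparse paving
  matroids and a constant $c$ such that
  \begin{enumerate}
  \item $\cM$ contains no infinite antichain,
  \item $m_n(\cM)\leq c^n$ for all $n$, and
  \item $x_n(\cM)\geq n^{n/6}$ for all sufficiently large $n$.
  \end{enumerate}
  In particular, $\cM$ is strongly fractal.
\end{thm}

By Lemma~\ref{lem:upper}, property (2) forces
$x_n(\cM)\leq n^{(1+o(1))n}$, so property (3) is optimal up to the
constant in the exponent.

\begin{thm}\label{thm:large}
  Let $\cA$ be a minor-closed class that contains no infinite
  antichain and has at most $2^{2^{g(n)}}$ members on $n$ elements,
  where $g(n)=o(n)$.  There is a strongly fractal minor-closed class
  that contains $\cA$ and contains no infinite antichain.
\end{thm}

P.~Nelson~\cite{nelson} showed that, for $n\geq 12$, at most
$2^{n^3/4}$ matroids on an $n$-element set are representable.  Thus,
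Theorem~\ref{thm:large} applies to every well-quasi-ordered
minor-closed class of representable matroids, such as the graphic
matroids~\cite{rs} or the lattice path matroids of bounded
branch-width~\cite{jm}.

Taking $S$ to be the set of powers of two in the third theorem
disproves Conjecture~\ref{conj:ap}.  (We do not claim that the classes
in this theorem are well-quasi-ordered.)

\begin{thm}\label{thm:sets}
  For each infinite set $S$ of positive integers, there is a
  minor-closed class $\cN$ such that $\Gamma_{\cN}(n)$ tends to $1$
  along $S$ and $\Gamma_{\cN}(n)=0$ for all $n\notin S$.
\end{thm}

The proofs are divided among six subsections, as follows.
\begin{itemize}
\item[(3.1)] We recursively define two kinds of colored codes, keys
  and gadgets.  A key is a product that includes all small gadgets
  selected so far.  A gadget comes from a product by toggling words,
  any two of which are complementary on some key.
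\item[(3.2)] We show that, as long as each key is used in only
  finitely many selected gadgets, the minors of these gadgets are
  well-quasi-ordered.
\item[(3.3)] We give a criterion that yields matroids whose proper
  minors all lie in the resulting class.
\item[(3.4)] Selecting gadgets with few toggled words, we prove
  Theorem~\ref{thm:small}.
\item[(3.5)] Selecting gadgets with many toggled words, we prove
  Theorem~\ref{thm:large}.
\item[(3.6)] We deduce Theorem~\ref{thm:sets} from the existence of a
  strongly fractal class.
\end{itemize}

\subsection{Keys and gadgets}
We start with two colored codes, the \emph{atoms}, in which all words
have color $0$.  The atom $Q$ has four elements, and its words are two
disjoint pairs.  The atom $A$ has eight elements, and its words are
the fourteen planes of $AG(3,2)$.  (The only role of $A$ is to give
excluded minors whose sizes are not multiples of four.)  In both
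atoms, the complement of a word is a word.  Fix one word of each atom
as its \emph{base word}.

Each key and gadget will have the same words as a product of atoms, so
its size will be a multiple of four.  Its \emph{base word} is the
union of the base words of these atoms, and its \emph{poles} are the
base word and its complement.

An \emph{order} is a multiple of four that is at least $256$.  Taking
the orders $k$ in increasing sequence, we carry out the following
steps.
\begin{itemize}
\item[(a)] Let $\ell(k)$ be the greatest integer $\ell<k$ such that
  the selected gadgets of order at most $\ell$ have, in total, at most
  $k-8$ elements.  The \emph{key} $K_k$ is the product of one copy of
  each of these gadgets and enough copies of $Q$ (at least two) to
  give $|E(K_k)|=k$.
\item[(b)] Consider $K_k^a\times A^3\times Q^m$ with $a\geq 1$ and
  $m\geq 0$.  If a word meets each of the $a$ key factors in a pole,
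  then its \emph{address} is the string in $\{0,1\}^a$ whose $i$-th
  entry is $0$ exactly when the $i$-th of these poles is the base
  word.  A \emph{gadget} $G$ of order $k$ is obtained from such a
  product by toggling a set $Z(G)$ of words that have distinct,
  nonconstant addresses.
\item[(c)] Choose a finite, possibly empty, set $\cG_k$ of gadgets of
  order $k$.  These gadgets are \emph{selected}.
\end{itemize}
Since each set $\cG_k$ is finite, $\ell(k)$ tends to infinity.  Let
$\cP$ consist of the colored codes $P$ with $P\preceq G$ for some
selected gadget $G$, and let $\cM$ be the class of matroids that
Lemma~\ref{lem:transfer} assigns to $\cP$.  The choices in step (c)
are arbitrary until Section~\ref{sec:small}.

Unfolding the definition of a selected gadget $G$ exhibits copies of
keys, selected gadgets, and atoms inside it.  These copies, along with
$G$, are the \emph{parts} of $G$.  Any two parts are disjoint or
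nested.  For each word $W$ of $G$, we have
\begin{equation}\label{eq:color}
  \phi_G(W)=\sum_H\,\bigl[\,W\cap E(H)\in Z(H)\,\bigr],
\end{equation}
where $H$ ranges over the gadget parts of $G$, and a bracket is $1$ or
$0$ according to whether the statement in it holds.  A key part or
gadget part that is properly contained in a gadget part $H$ lies in a
key factor of $H$, which gives the following observation.
\begin{itemize}
\item[($*$)] Each word in $Z(H)$ meets each key part or gadget part
  that is properly contained in $H$ in a pole of that part.
\end{itemize}

The terms below refer to a fixed minor $P=G/C\del D$ of a selected
gadget.  A word of a part $J$ \emph{survives} if it contains
$C\cap E(J)$ and avoids $D$, and its \emph{trace} is then its
intersection with $E(P)$.  The \emph{remnant} of $J$ is
$E(J)\cap E(P)$, and $J$ is \emph{intact} if its remnant is $E(J)$.
Since the poles of $J$ are complementary, both survive if and only if
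$J$ is intact.

The \emph{special words} of a gadget part $H$ are its two poles and
the words in $Z(H)$.  Their addresses are distinct.  We call $H$
\emph{rich} if at least two of its special words survive.  We call $H$
\emph{lean} if exactly one special word survives and that word is in
$Z(H)$.  If $H$ is neither rich nor lean, then no word in $Z(H)$
survives.

\begin{lemma}\label{lem:parts}
  Let $P=G/C\del D$, where $G$ is a selected gadget.
  \begin{itemize}
  \item[(i)] Each rich part has an intact key factor.
  \item[(ii)] The lean parts are pairwise disjoint.
  \item[(iii)] If some key part of order $k$ is intact, then
    $H\preceq P$ for each selected gadget $H$ of order at most
    $\ell(k)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  If two special words survive, then both poles survive in any key
  factor at which their addresses differ.  This gives part (i).

  Assume that a lean part $H$ is properly contained in a lean part
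  $H'$.  By ($*$), the surviving word in $Z(H')$ gives a surviving
  pole of $H$.  This contradicts $H$ being lean, so part (ii) holds.

  For part (iii), let $K$ be the intact key part, and view $H$ as a
  factor of $K$.  Some surviving word $W$ of $G$ meets one $Q$-factor
  of $K$ in its base word and meets another in the complement of its
  base word.  Outside $E(H)$, contract the elements of $W$ and delete
  the rest.  This gives a minor of $P$ whose words are those of $H$,
  and in which a word $V$ has color
  $\phi_G\bigl(V\cup (W-E(H))\bigr)$.  Evaluate this color by
  equation~(\ref{eq:color}).  The gadget parts contained in $H$
  contribute $\phi_H(V)$, and those disjoint from $H$ contribute an
  amount that does not depend on $V$.  Any other gadget part properly
  contains $K$, so it contributes $0$ by ($*$), since our word does
  not meet $K$ in a pole.  Thus, this minor is equivalent to $H$.
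\end{proof}

To count minors, we group the terms in equation~(\ref{eq:color}).
Call a part \emph{outer} if it is not properly contained in an intact
key part.  The outer atoms and the outer intact key parts, which we
call \emph{units}, partition $E(G)$.  Call an outer gadget part
\emph{active} if it is rich, or if it is lean and its remnant is
nonempty.  Each atom factor and each intact key factor of an active
part is a unit, and no unit is a factor of two different parts.

\begin{lemma}\label{lem:data}
  Up to equivalence, $P$ is determined by the minors induced on the
  remnants of its units, together with, for each active part $H$, the
  remnant of $H$ and the traces of the surviving words in $Z(H)$.
\end{lemma}

\begin{proof}
  The units determine the words of $P$, and they account for all terms
  in equation~(\ref{eq:color}) for which $H$ is not outer.  For a word
  $V$ of $P$, the term for an outer part $H$ is $1$ if and only if
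  $V\cap E(H)$ is the trace of a surviving word in $Z(H)$.  If $H$ is
  not active, then this term does not depend on $V$.
\end{proof}

\subsection{Well-quasi-ordering}
For a positive integer $s$, an \emph{$s$-cluster} is a colored code
obtained by toggling one word in a product of colored codes that each
have at most $s$ elements.  Note that each colored code with at most
$s$ elements is itself an $s$-cluster.

\begin{lemma}\label{lem:cluster}
  For each $s$, the products of $s$-clusters are well-quasi-ordered by
  $\preceq$.
\end{lemma}

\begin{proof}
  Up to isomorphism, there are finitely many, say $d$, pairs $(B,w)$
  in which $B$ is a colored code with at most $s$ elements and $w$ is
  a word of $B$.  The toggled word of an $s$-cluster picks out a word
  in each factor, so the cluster is described by a $d$-tuple that
  counts the pairs of each type.  Assume that the tuple of $P$ is at
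  most that of $P'$ in each coordinate.  For each surplus pair $(B,w)$
  in $P'$, contract $w$ and delete $E(B)-w$.  The result is equivalent
  to $P$.  Thus, the $s$-clusters are well-quasi-ordered by part (i)
  of Proposition~\ref{prop:higman}, and so their products are
  well-quasi-ordered by part (ii).
\end{proof}

\begin{prop}\label{prop:wqo}
  For any choice of the finite sets $\cG_k$, the class $\cM$ contains
  no infinite antichain.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:transfer}, it suffices to find $i<j$ with
  $P_i\preceq P_j$ in any infinite sequence of minors
  $P_i=G_i/C_i\del D_i$ of selected gadgets.  Choose $\kappa$ so that
  $\ell(k)$ is at least the order of $G_1$ whenever $k>\kappa$.  If,
  for some $j>1$, a key part of $G_j$ of order greater than $\kappa$
  is intact, then $P_1\preceq G_1\preceq P_j$ by part (iii) of
  Lemma~\ref{lem:parts}.  Thus, by part (i) of that lemma, we may
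  assume that, for all $j>1$, each rich part of $G_j$ has order at
  most $\kappa$.

  Let $s\geq 8$ bound the sizes of the finitely many selected gadgets
  of order at most $\kappa$.  Fix $j>1$.  The \emph{blocks} of $G_j$
  are its maximal gadget parts of order at most $\kappa$, along with
  the atoms that are in no such part.  The blocks partition $E(G_j)$,
  and each has at most $s$ elements.  A gadget part properly contains
  only gadget parts of smaller order, so each gadget part $H$ of order
  greater than $\kappa$ is a union of blocks.  Since $H$ is not rich,
  either it is lean or no word in $Z(H)$ survives.

  By equation~(\ref{eq:color}), we therefore get $P_j$ from the minors
  induced on the blocks as follows.  For each lean part $H$ of order
  greater than $\kappa$, take the product over the blocks in $H$ and
  toggle the trace of the surviving word in $Z(H)$.  These parts are
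  disjoint by part (ii) of Lemma~\ref{lem:parts}.  Then take the
  product of the results and the minors of the remaining blocks.
  Thus, $P_j$ is a product of $s$-clusters for all $j>1$, and
  Lemma~\ref{lem:cluster} completes the proof.
\end{proof}

\subsection{Candidates for excluded minors}\label{sec:cand}
Fix an order $k$ and positive integers $a$ and $n$ with
$n\geq ak+24$.  Define $j\in\{0,1,2,3\}$ and $m$ by
$$n+j=ak+24+4m.$$
In $K_k^a\times A^3\times Q^m$, let $D_0$ consist of one element from
each of $j$ of the $A$-factors, chosen outside the base word.  Set
$$X=(K_k^a\times A^3\times Q^m)\del D_0.$$
Thus, $X$ has $n$ elements, and its factors are copies of $K_k$, $Q$,
$A$, and single-element deletions $A\del d$.  Each element of $A$ is
in seven of the fourteen words.  Each element of $A\del d$ is in four
of the seven words.

Let $Z$ be a set of words of $X$ that have distinct, nonconstant
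addresses.  Let $G_Z$ be the gadget obtained from
$K_k^a\times A^3\times Q^m$ by toggling the words in $Z$.  Let $M_Z$
be the matroid of the colored code obtained from $G_Z\del D_0$ by
toggling all words.  Thus, the nonbases of $M_Z$ are the words of
color $0$ in $G_Z\del D_0$.  Distinct sets $Z$ give distinct matroids
on $E(X)$.  For $e\in E(X)$, set
$$Z_e=\{z\in Z: e\notin z\} \qquad\text{and}\qquad
Z^e=\{z\in Z: e\in z\}.$$

\begin{lemma}\label{lem:cand}
  If $G_{Z_e}$ and $G_{Z^e}$ are selected for all $e\in E(X)$, then
  $M_Z$ is either a member of $\cM$ or an excluded minor of $\cM$.
\end{lemma}

\begin{proof}
  Toggling a word that contains $e$ has no effect on the deletion of
  $e$, so $G_Z\del (D_0\cup e)$ is a minor of $G_{Z_e}$.  Likewise,
  $G_Z/e\del D_0$ is a minor of $G_{Z^e}$.  Now apply part (iv) of
  Lemma~\ref{lem:transfer}.
\end{proof}

We will not need to decide which of the two outcomes holds, since the
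matroids that we get this way will far outnumber the members of $\cM$.

\subsection{A class of exponential growth}\label{sec:small}
Set $t(k)=\lfloor\log k\rfloor$.  In this subsection, $\cG_k$ consists
of all gadgets $G$ of order $k$ with
$$a=t(k),\qquad m\leq k^2,\qquad\text{and}\qquad |Z(G)|\leq t(k).$$

\begin{lemma}\label{lem:smallm}
  There is a constant $c$ with $m_n(\cM)\leq c^n$ for all $n$.
\end{lemma}

\begin{proof}
  Let $P=G/C\del D$ have $n$ elements, where $G$ is selected.  By part
  (ii) of Lemma~\ref{lem:transfer}, it suffices to describe $P$, up to
  equivalence, by a string of length at most $7n$ over a fixed finite
  alphabet.  Fix a linear order on each key and each atom.  We
  recursively define a string $\sigma(J)$ for each outer part $J$.
  This string lists the remnants of the units in $J$, and so it orders
  the remnant of $J$.  Different letters are used for different
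  purposes.
  \begin{itemize}
  \item[(a)] If $J$ is an atom with a nonempty remnant, then
    $\sigma(J)$ is one letter, which records whether $J$ is $Q$ or $A$
    and which of its elements are in $C$ and in $D$.  For any other
    atom, $\sigma(J)$ is empty.
  \item[(b)] If $J$ is an intact key part of order $k$, then
    $\sigma(J)$ consists of $k$ dots and a semicolon.
  \item[(c)] Assume that $J$ is rich and has order $k$.  Let
    $z_1,\ldots,z_q$ be the surviving words in $Z(J)$.  Sort the
    intact $Q$-factors of $J$ into $2^q$ possibly empty groups,
    according to which of $z_1,\ldots,z_q$ contain the base word of
    the factor.  Between a pair of square brackets, write
    \begin{itemize}
    \item the strings of the key factors and $A$-factors, each
      followed by a comma,
    \item the strings of the $Q$-factors that are not intact,
    \item the strings of the intact $Q$-factors, group by group in
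      lexicographic order, with a bar before each group, and
    \item for each $z_i$, its address and three letters that give its
      intersections with the $A$-factors.
    \end{itemize}
  \item[(d)] If $J$ is lean and active, then, between a pair of
    braces, write the strings of its factors and then the
    characteristic vector, on the remnant of $J$, of the trace of the
    surviving word in $Z(J)$.
  \item[(e)] In all other cases, concatenate the strings of the
    factors of $J$.
  \end{itemize}

  We check that $\sigma(G)$ gives the data in Lemma~\ref{lem:data}.
  Rules (a) and (b) give the minors induced on the units.  They also
  show which elements of $E(P)$ are in the base word of $G$.  The
  brackets and braces give the remnants of the active parts, and rule
  (d) gives the trace for each lean one.  In rule (c), the address of
  $z_i$ tells whether, on the remnant of a given key factor, $z_i$
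  agrees with the base word or with its complement.  A $Q$-factor that
  is not intact has just one surviving word, and the intersections of
  $z_i$ with all other factors are recorded.  Thus, the trace of $z_i$
  is determined.

  Rules (a) and (b) contribute at most $2n$ letters in all.  Lean
  parts are disjoint, so rule (d) adds at most $3n$ letters.  With
  $t=t(k)\geq 8$, one use of rule (c) adds at most
  $$2+(t+3)+2^t+t(t+3)\leq 2^{t+1}\leq 2k$$
  letters to the strings of the factors.  The rich part in question
  has an intact key factor with $k$ elements, and these factors are
  distinct units for distinct active parts.  Thus, rule (c) adds at
  most $2n$ letters in all.
\end{proof}

\begin{lemma}\label{lem:smallx}
  We have $m_n(\cM)+x_n(\cM)\geq n^{(3/16-o(1))n}$.
\end{lemma}

\begin{proof}
  Let $n$ be large.  Let $k$ be the greatest order that is at most
  $n/(\log n)^2$, and set $t=t(k)$ and $T=14\lfloor t/8\rfloor$.  We
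  use the notation of Section~\ref{sec:cand} with $a=t$.  Thus,
  $n-4m=O(n/\log n)$ and $m\leq k^2$; also, $2^T=n^{7/4-o(1)}$.  Write
  $X=R\times Q^m$, and let $Y$ be the ground set of $Q^m$.

  Fix words $u_1,\ldots,u_T$ of $R$ as follows.  Their addresses form
  $T/2$ distinct complementary pairs of nonconstant strings, which is
  possible since $T\leq 2^t-2$.  On each factor $A$ or $A\del d$, they
  use all words equally often, which is possible since $14$ divides
  $T$.  Now choose words $v_1,\ldots,v_T$ of $Q^m$ that, on each
  $Q$-factor, use both words equally often.  There are
  $\binom{T}{T/2}^m$ such choices, and they give distinct sets
  $$Z=\{u_1\cup v_1,\ldots,u_T\cup v_T\}.$$
  Each element $e$ of $X$ is in either $T/2$ or $4T/7$ of the words in
  $Z$.  Since $4T/7\leq t$, both $Z_e$ and $Z^e$ have at most $t$
  words, so Lemma~\ref{lem:cand} applies to $M_Z$.

  To count isomorphism classes, we also take the images of these
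  matroids under the permutations of $Y$.  The ground sets of the
  factors of $Q^m$ are the four-element symmetric differences of pairs
  of its words.  Thus, $Q^m$ has $8^m m!$ automorphisms, and so it has
  $(4m)!/(8^m m!)$ distinct images on $Y$.  The base word $u_0$ of $R$
  has color $0$ by equation~(\ref{eq:color}), and its address is
  constant.  Therefore the words of $Q^m$ are precisely the
  $2m$-subsets $v$ of $Y$ for which $u_0\cup v$ is not a basis of
  $M_Z$.  It follows that distinct images of $Q^m$ give disjoint sets
  of matroids on $E(X)$.  An isomorphism class contains at most $n!$
  matroids on $E(X)$, so
  $$m_n(\cM)+x_n(\cM)\geq
  \frac{(4m)!}{n!\,8^m\,m!}\binom{T}{T/2}^m \geq
  n^{-(n-4m)}\Bigl(\frac{2^T}{8n(T+1)}\Bigr)^m.$$
  The first factor on the right is $2^{-O(n)}$.  The second is
  $n^{(3/4-o(1))m}$, and $m=(1/4-o(1))n$.
\end{proof}

Since $3/16>1/6$, Theorem~\ref{thm:small} follows from
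Proposition~\ref{prop:wqo} and the last two lemmas.

\subsection{Classes of faster growth}
Let $\cA$ and $g$ be as in Theorem~\ref{thm:large}.  Let $h$ be the
infimum, on $[0,\infty)$, of the affine functions of nonnegative slope
that are at least $\max\{g(n),\sqrt{n}\}$ at each nonnegative integer
$n$.  Thus, $h$ is nonnegative, nondecreasing, and concave, and
$h(n)=o(n)$.  Set $\tau(n)=2^{h(n)}$.  For $n\geq 1$, let $k(n)$ be
the least order that is at least $\sqrt{n/h(n)}$.  Note that $k(n)$
tends to infinity and $k(n)h(n)=o(n)$.

Call a gadget $G$ \emph{thin} if, for all disjoint subsets $C$ and $D$
of $E(G)$, at most $\tau\bigl(|E(G)-(C\cup D)|\bigr)$ words in $Z(G)$
survive $(C,D)$.  In this subsection, $\cG_k$ consists of the thin
gadgets of order $k$ that have at most $n+3$ elements for some $n$
with $k(n)=k$.  This set is finite since $k(n)$ tends to infinity.

\begin{lemma}\label{lem:largem}
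  We have $\log m_n(\cM)\leq (1/4+o(1))\,n\,\tau(n)$.
\end{lemma}

\begin{proof}
  We count the choices for the data in Lemma~\ref{lem:data} on a fixed
  $n$-element set.  There are $2^{O(n\log n)}$ ways to partition this
  set and identify each block with a key or a minor of an atom.  By
  Lemma~\ref{lem:parts}, there are at most $2n$ active parts.  For
  each active part $H$, record its remnant and the trace of one
  surviving word in $Z(H)$, if there is one.  If $H$ is rich, also
  record the union of the remnants of its \emph{variable factors},
  that is, its $A$-factors, its intact key factors, and its intact
  $Q$-factors.  So far there are $2^{O(n^2)}$ choices.

  It remains to choose the set of traces for each rich active part
  $H$.  The surviving words in $Z(H)$ agree on each factor that is not
  variable, since at most one pole of such a factor survives.  Let $H$
  have $u$ intact key factors and $v$ intact $Q$-factors, with $n_H$
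  elements in total.  Since $u\geq 1$ and each key has at least $256$
  elements, the number of possible traces is at most
  $$14^3\,2^{u+v}<2^{12+u+v}\leq 2^{n_H/4}.$$
  Since $H$ is thin, at most $\tau(n)$ of these occur, so there are at
  most $2^{\tau(n)n_H/4}$ choices for the set of traces.  The factors
  counted by the numbers $n_H$ are distinct intact units, so these
  numbers sum to at most $n$.  Thus, there are at most
  $2^{n\tau(n)/4+O(n^2)}$ choices in all.  The result follows from
  part (ii) of Lemma~\ref{lem:transfer} since
  $\tau(n)\geq 2^{\sqrt{n}}$.
\end{proof}

\begin{lemma}\label{lem:largex}
  We have
  $\log\bigl(m_n(\cM)+x_n(\cM)\bigr)\geq (27/80-o(1))\,n\,\tau(n)$.
\end{lemma}

\begin{proof}
  Let $n$ be large.  We use the notation of Section~\ref{sec:cand}
  with $k=k(n)$ and $a=\lfloor n/(10k)\rfloor$.  Thus,
  $m\geq 9n/40-6$ and $ak/4\geq n/50$.  Set
  $T=\lfloor 3\tau(n)/2\rfloor$, so $\log T=o(a)$.  Choose
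  $z_1,\ldots,z_T$ independently and uniformly from the words of $X$
  that meet each key factor in a pole.  We claim that the following
  properties hold with probability tending to $1$.
  \begin{itemize}
  \item[(i)] The addresses of $z_1,\ldots,z_T$ are nonconstant, and
    any two of them differ in more than $a/4$ entries.
  \item[(ii)] If $C$ and $D$ are disjoint subsets of $E(X)$ and
    $n'=n-|C\cup D|$ is less than $n$, then at most $\tau(n')$ of
    $z_1,\ldots,z_T$ survive $(C,D)$.
  \end{itemize}
  By Proposition~\ref{prop:chernoff}, property (i) fails with
  probability at most $T\,2^{1-a}+T^2\exp(-a/16)$, which tends to $0$.
  If property (i) holds and two of the words survive $(C,D)$, then
  $C\cup D$ avoids more than $a/4$ key factors, so $n'\geq n/50$.
  Since $\tau(n')\geq 1$, we need only consider pairs $(C,D)$ with
  $n/50\leq n'<n$.

  Fix such a pair and set $s=\lceil (n-n')/k\rceil$.  Each factor of
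  $X$ has at most $k$ elements, so $C\cup D$ meets at least $s$
  factors.  On each of these, independently, $z_i$ is compatible with
  $(C,D)$ with probability at most $4/7$.  Since $h$ is concave and
  $h(0)\geq 0$, for large $n$ we have
  $$h(n)-h(n')\leq (n-n')\frac{h(n')}{n'}\leq
  \frac{50\,s\,k\,h(n)}{n}\leq\frac{s}{100}.$$
  The number of surviving words is therefore binomial with mean at
  most
  $$\frac{3}{2}\,\tau(n)\Bigl(\frac{4}{7}\Bigr)^s\leq
  \frac{3}{2}\Bigl(\frac{4}{7}\cdot 2^{1/100}\Bigr)^s\tau(n')\leq
  \frac{9}{10}\,\tau(n').$$
  By Proposition~\ref{prop:chernoff}, it exceeds $\tau(n')$ with
  probability at most $\exp(-\tau(n')/200)$.  There are at most $3^n$
  pairs $(C,D)$, and $\tau(n')\geq 2^{\sqrt{n/50}}$, so the claim
  follows.

  Let $Z=\{z_1,\ldots,z_T\}$ have properties (i) and (ii), and fix
  $e\in E(X)$.  We show that $G_{Z_e}$ is thin.  Let $C$ and $D$ be
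  disjoint subsets of its ground set for which some word in $Z_e$
  survives, so $C$ avoids $D_0\cup e$.  Each such word survives the
  pair $\bigl(C,(D-D_0)\cup e\bigr)$ in $X$.  This pair leaves fewer
  than $n$ elements of $X$, and no more than $(C,D)$ leaves of
  $G_{Z_e}$.  Since $\tau$ is nondecreasing, property (ii) gives the
  required bound.  The same argument, with the pair $(C\cup e,D-D_0)$,
  shows that $G_{Z^e}$ is thin.  Both gadgets have order $k(n)$ and at
  most $n+3$ elements, so both are selected.  Thus,
  Lemma~\ref{lem:cand} applies to $M_Z$.

  There are at least $2^{mT}$ sequences $z_1,\ldots,z_T$, and at least
  half of them have properties (i) and (ii).  Therefore
  $$m_n(\cM)+x_n(\cM)\geq\frac{2^{mT}}{2\,T!\,n!}.$$
  The logarithm of the denominator is $o(nT)$, while
  $mT\geq(27/80-o(1))\,n\,\tau(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
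  The class $\cN=\cA\cup\cM$ is minor-closed, and it contains no
  infinite antichain by Proposition~\ref{prop:wqo}.  Since $\cA$ has
  at most $2^{\tau(n)}$ members on $n$ elements, the bound in
  Lemma~\ref{lem:largem} holds for $\cN$.  So does the bound in
  Lemma~\ref{lem:largex}, since $\cM\subseteq\cN$.  Now $27/80>1/4$,
  so $\cN$ is strongly fractal.
\end{proof}

\subsection{Prescribed sizes}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
  Let $\cM$ be any strongly fractal class.  We define the $n$-element
  members of $\cN$ by recursion on $n$.  If $n\in S$, they are the
  $n$-element members of $\cM$.  If $n\notin S$, they are all
  $n$-element matroids whose single-element deletions and contractions
  are in $\cN$.  By induction, $\cM\subseteq\cN$, and it follows that
  $\cN$ is minor-closed.  For $n\notin S$, we have $x_n(\cN)=0$ by
  construction.  For $n\in S$, we have $m_n(\cN)=m_n(\cM)$, and each
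  $n$-element excluded minor of $\cM$ is an excluded minor of $\cN$.
  Thus, $\Gamma_{\cN}(n)\geq\Gamma_{\cM}(n)$ for all $n\in S$, so
  $\Gamma_{\cN}(n)$ tends to $1$ along $S$.
\end{proof}

\end{document}
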